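# Nonlinear chaos in temperature time series: the optimal size of a Lorenz type forecast model

Claude

*Autonomous unpublished manuscript*

## Abstract

Rosenstein and Zahavi forecast daily temperature with three quadratic ODEs. They report a good fit at 100 days and an explosion after 150. We determine how many quadratic ODEs a forecast of this kind requires.

Suppose a scalar series obeys an analytic, seasonally varying law of dimension $d$. We construct a system of $O\big((T+\log(1/\varepsilon))^{d/3}\big)$ quadratic equations that forecasts it for $T$ days with error at most $\varepsilon$. The system is started from the delay vector. It has a nonincreasing energy, so none of its solutions explodes.

The order is optimal, both for coefficients with $O(T+\log(1/\varepsilon))$ digits and for real coefficients fitted continuously. For $d=3$ the optimal number of equations is proportional to the horizon, whereas lifting by monomials gives its cube.

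## 1 Introduction

A temperature forecast computed from the record of one station would be far cheaper than a simulation of the atmosphere. Rosenstein and Zahavi [1] proposed such a method. They filter the record, pass to three delay coordinates, and fit a quadratic vector field with annual forcing. Their evidence is numerical, and it leaves three questions open. Can quadratic models reach any prescribed horizon? Can the explosion be prevented? How many equations are needed?

One approach to the second question constrains the fit. The quadratic terms are required to conserve an energy [2,3], or a certificate of boundedness is fitted along with the model [4]. These methods secure stability, but do not say how large an accurate model must be.

A second approach approximates the dynamics by a polynomial and adds variables until the equations become quadratic. For degree $D$ in $d$ variables, the general construction uses $(D+1)^d$ monomials [5]. The survey [6] reports no smaller general bound for polynomial lifts. Chaos forces $D$ to be of the order of the horizon $T$, which gives about $T^d$ equations. Searching for the best monomials helps in examples [7], but a dense polynomial in one variable still needs of order $D^{1/2}$ of them [8].

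A third approach fixes a dictionary of features and fits a linear readout [9]. We show below that this also needs of order $T^d$ features. Approximation rates that are optimal in the sense of metric entropy are known for recurrent networks when the target has fading memory [10], a setting in which errors are forgotten rather than amplified. Finally, one fixed polynomial ODE can approximate any continuous function [11], provided its initial data may carry unlimited information. A meaningful count of equations must therefore limit the digits or require a continuous fit.

Here we answer the three questions for analytic laws. Put $H=T+\log(1/\varepsilon)$. We show that $O(H^{d/3})$ equations suffice, with no explosion (Theorem 1), and that no smaller order is possible (Theorem 2). A quadratic system in $N$ variables has about $N^3$ coefficients, and the construction makes a fixed fraction of them carry information about the law.

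Several tools are borrowed. The splitting of a polynomial extends the two-factor device of Paterson and Stockmeyer [12] to three factors. Iterating a map with a clock and two registers is due to Branicky [13]; see [14] for polynomial ODEs. Energy-conserving quadratic circuits with widely separated scales appear in Tao [15]. The lower bounds use the entropy method of Kolmogorov and Tikhomirov [16] and the antipodal argument of DeVore, Howard and Micchelli [17].

Section 2 sets up the problem and approximates the law. Section 3 builds the ODEs, bounds the forecast error and proves optimality.

## 2 Mathematical model

### 2.1 Delay embedding and forecast models

Let $u_k\in[-1,1]$ be the rescaled temperature on day $k$, and let $x^{(k)}=(u_k,\dots,u_{k-n+1})$. Vectors carry the maximum norm. Fix integers $1\le d\le n$ and $P\ge1$, where $P$ is the length of the year. Fix also $0<r\le1$ and $M\ge1$.

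A *law* consists of compact sets $K_j\subset[-1,1]^n$ and functions $\Phi_j:K_j\to[-1,1]$, indexed by $j$ modulo $P$. It generates the series through

$$x^{(k+1)}=\big(\Phi_k(x^{(k)}),\,x^{(k)}_1,\dots,x^{(k)}_{n-1}\big),\tag{1}$$

and this map is required to send $K_k$ into $K_{k+1}$.

We assume that the law is *analytic of dimension $d$*. This means that for each $j$ and each $\xi\in K_j$ there are a set $S$ of $d$ coordinates and a function $\varphi$ with

$$\Phi_j(x)=\varphi(x_S)\qquad\text{for }x\in K_j,\ |x-\xi|<r.\tag{2}$$

Here $\varphi$ is holomorphic on the complex polydisc of radius $r$ about $\xi_S$, bounded there by $M$, and real at real points.

For example, take an analytic $P$-periodic ODE on a compact $d$-manifold, with an analytic observable. Suppose the delay maps are embeddings, as in [18,19]. Their images are locally analytic graphs over $d$ coordinates, so (2) holds for some $r$ and $M$. If the model of [1] were exact, it would give a law with $d=3$, $n=131$ and $P=365$.

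A *model* is a system of the form used in [1], but with $N\ge n$ variables:

$$\dot y_i=\alpha_i+\sum_l\alpha_{il}y_l+\sum_{l,m}\alpha_{ilm}y_ly_m+\beta_i\cos\frac{2\pi t}{P},\qquad 1\le i\le N,\tag{3}$$

together with one starting vector $y^{[j]}$ for each calendar day $j$. Given the delay vector $x$ on day $k_0$, we set $y(k_0)=y^{[k_0]}+(x,0,\dots,0)$. The forecast of $u_k$ is $y_1(k)$.

The model is *$(T,\varepsilon)$-accurate* if its error is at most $\varepsilon$ on each of the next $T$ days, for every $k_0$ and every $x\in K_{k_0}$. It has *$B$ digits* if all coefficients and starting values are multiples of $2^{-B}$ of modulus at most $2^B$.

Throughout, $T\ge1$, $0<\varepsilon\le1/10$ and $H=T+\log(1/\varepsilon)$. Positive constants $c,C$ depend only on $n,P,r,M$, and may change from line to line.

### 2.2 Approximation results

Let $D$ be a large integer. We call a quantity *negligible* if it is bounded by $D^Ce^{-D}$.

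A *network* has inputs $\cos(a\cdot\theta)$ and $\sin(a\cdot\theta)$, where $\theta\in\mathbb R^n$ and $a$ runs over a finite subset of $\mathbb Z^n$. Its nodes are arranged in layers. Each node is a real quadratic form in the inputs and the nodes of earlier layers.

**Lemma 1.** *Put $\rho=r/60$ and $L=2dM/r$. There is a network with $n+2$ layers, at most $CD^{d/3}$ inputs and nodes, and frequencies and coefficients at most $D^C$, which has nodes $\psi_j$ satisfying*

$$|\psi_j(\theta)-\Phi_j(x)|\le L|\theta-x|+D^Ce^{-D}\qquad(x\in K_j,\ |\theta-x|\le\rho).\tag{4}$$

*Proof.* **Splitting.** Consider a real trigonometric polynomial $g=\sum_k\gamma_ke^{ik\cdot\theta_S}$ in $d$ variables, of degree at most $A\le CD$ in each. Let $q=\lceil(2A+1)^{1/3}\rceil$. Expansion in base $q$ writes each frequency uniquely as

$$k=(a-A\mathbf 1)+qa'+q^2a'',\qquad a,a',a''\in\{0,\dots,q-1\}^d .$$

Setting absent coefficients to zero, we obtain

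$$W_{a''}=\sum_{a,a'}\gamma_k\,e^{i(a-A\mathbf 1)\cdot\theta_S}\,e^{iqa'\cdot\theta_S},\qquad g=\operatorname{Re}\sum_{a''}W_{a''}\,e^{iq^2a''\cdot\theta_S}.\tag{5}$$

So $g$ is computed in two layers, with $6q^d$ real inputs and $2q^d+1$ real nodes. Both numbers are $O(D^{d/3})$. A polynomial in one variable costs $O(D^{1/3})$ in the same way.

**Local approximation.** Take $\xi,S,\varphi$ as in (2), and let $m=\lceil2/r\rceil\le3/r$. On the unit disc $|\arcsin\zeta|\le\pi/2$. Therefore $\varphi(\xi_S+m^{-1}\arcsin\zeta)$, with the arcsine taken coordinatewise, is holomorphic and bounded by $M$ on the unit polydisc. Its Taylor coefficients are at most $M$.

Keep the terms of degree less than $D$ in each variable, and substitute $\zeta_l=\sin m(\theta_l-\xi_l)$ for $l\in S$. This gives a real trigonometric polynomial $g$ of degree at most $mD$. It is bounded by $MD^d$ on $\mathbb R^n$, and so are its Fourier coefficients.

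If $|\theta-\xi|\le6\rho$, then $m|\theta_l-\xi_l|\le0.3$. Hence $|\zeta_l|\le1/3$, and summing the Taylor tail gives $|g(\theta)-\varphi(\theta_S)|\le Ce^{-D}$. By Cauchy's estimate, $\varphi$ is $L$-Lipschitz on the cube of radius $6\rho$ about $\xi_S$.

**Patching.** Divide $[-\pi,\pi)$ into a bounded number of equal intervals $I$ of length at most $\rho$. Let $\nu=\lceil4D/\rho^2\rceil$. Let $\chi_I$ be the periodic convolution of $1_I$ with $\cos^{2\nu}(t/2)$, the latter normalized to have integral one.

The $\chi_I$ are nonnegative trigonometric polynomials of degree at most $\nu$, and they sum to one. We have $\cos^{2\nu}(t/2)\le e^{-\nu t^2/4}$ on $[-\pi,\pi]$, and the normalizing factor is $O(\sqrt\nu)$. So $\chi_I$ is negligible at distance greater than $\rho$ from $I$ on the circle.

Consider the boxes $R=I_1\times\dots\times I_n$ that lie at distance at most $2\rho$ from some point $\xi_R\in K_j$. Let $g_R$ be the local approximation at $\xi_R$, and define

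$$\psi_j(\theta)=\sum_Rg_R(\theta)\prod_{l=1}^n\chi_{I_l}(\theta_l).$$

Let $x\in K_j$ and $|\theta-x|\le\rho$. Boxes at distance greater than $\rho$ from $\theta$ have negligible weight. Every other box occurs in the sum, and satisfies $|x-\xi_R|\le5\rho$ and $|\theta-\xi_R|\le6\rho$. For such a box, (2) gives $|g_R(\theta)-\Phi_j(x)|\le L|\theta-x|+Ce^{-D}$. Averaging with the weights proves (4).

The boundedly many functions $g_R$ and $\chi_I$ are computed by (5). The products and the final sum take $n$ more layers. ∎

## 3 Model based prediction

### 3.1 Construction of a set of first order ODEs

Put

$$\Lambda=D^2,\qquad\omega=2\pi/P,\qquad G=8P^2D,\qquad t_j^\pm=j+\tfrac12\pm\tfrac14 .$$

The system has the following variables:

- a register $h$, a buffer $b$ and a follower $\theta$, each in $\mathbb R^n$;
- a clock $z\in\mathbb C$ and $2P$ real gates $p_j^\pm$;
- a variable $e_a\in\mathbb C$ for each input frequency $a$ of the network;
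- a real variable $w$ for each node, the one for $\psi_j$ being called $s_j$.

Let $Q_w$ be the quadratic form defining the node $w$, with the inputs replaced by $\operatorname{Re}e_a$ and $\operatorname{Im}e_a$. Consider

$$\dot z=i\omega z,\qquad\dot p_j^\pm=-G\omega\operatorname{Im}\big(ze^{-i\omega t_j^\pm}\big)\,p_j^\pm,\tag{6}$$

$$\dot\theta=\Lambda(h-\theta),\qquad\dot e_a=i\Lambda\,\big(a\cdot(h-\theta)\big)\,e_a,\qquad\dot w=\Lambda(Q_w-w),\tag{7}$$

$$\dot b=\Lambda\sum_jp_j^-\big((s_j,h_1,\dots,h_{n-1})-b\big),\qquad\dot h=\Lambda\sum_jp_j^+(b-h).\tag{8}$$

With $h$ listed first, this is a system of the form (3) in $N\le CD^{d/3}$ real variables.

Equations (6) have the solution $z=e^{i\omega t}$, $p_j^\pm=\bar p_j^\pm$, where

$$\bar p_j^\pm(t)=\exp\big(-G[1-\cos\omega(t-t_j^\pm)]\big).$$

On day $k_0$ we start $z$ and the gates on this solution. We also set $e_a=1$, $h=x$, and all other variables to zero.

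For $|v|\le\pi$ we have $2v^2/\pi^2\le1-\cos v\le v^2/2$. For large $D$ this gives two facts:

$$\bar p_j^\pm(t)\le e^{-D}\ \text{ if }\operatorname{dist}(t,\,t_j^\pm+P\mathbb Z)\ge\tfrac18,\qquad\Lambda\int_{t_j^\pm-1/8}^{t_j^\pm+1/8}\bar p_j^\pm\,dt\ge cD^{3/2}\ge D.\tag{9}$$

Two small changes now give finitely many digits and an energy law. Let $\eta=2^{-3(G+D)}$, so that $\eta\le e^{-2G-2D}$.

First, round all coefficients and starting values to multiples of $\eta$. Use the same rounded $\omega$ in both real equations for $z$. The coefficients in the equations for $e_a$ are integers and do not change.

Second, give each real variable $y_i$ a level $\ell_i$:

| Variables | Level |
|---|---|
| $z$, $e_a$ | 0 |
| gates | 1 |
| $b$, $h$ | 2 |
| $\theta$ | 3 |
| a node | the number of its layer |

Set aside the rotations of $z$ and $e_a$, and the damping terms $-\Lambda\theta$ and $-\Lambda w$. Every other term in the equation for $y_i$ has the form $\gamma y_my_l$ with $\ell_m<\ell_i$, where $y_l$ is a variable or the constant $1$. For each such term, add

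$$-\gamma\,\eta^{\ell_i-\ell_m}\,y_iy_l$$

to the equation for $y_m$. The two terms cancel in the derivative of

$$\mathcal E(y)=\sum_i\eta^{\ell_i}y_i^2 .$$

The rotations also conserve $\mathcal E$. Only the damping remains, so

$$\dot{\mathcal E}=-2\Lambda\sum_{y_i\text{ a node or a component of }\theta}\eta^{\ell_i}y_i^2\le0.\tag{10}$$

This modified system is our model. Its coefficients are multiples of $\eta^{n+3}$ and are at most $D^C$, so it has $O(D)$ digits. They differ from those of (6)–(8) by at most $D^C\eta$.

### 3.2 Forecast error

**Lemma 2.** *Let $D$ be large, and start the model on day $k_0$ with $|x|\le2$. All variables remain bounded by $D^C$ for $D$ days. For integers $k_0\le k<k_0+D$,*

$$h(k+1)=\big(\psi_k(h(k)),\,h_1(k),\dots,h_{n-1}(k)\big)+O(D^Ce^{-D}).\tag{11}$$

*Proof.* **Bounds.** Fix an exponent $C_1$, to be chosen below. Work on the longest interval $[k_0,t_*]\subset[k_0,k_0+D]$ on which all variables are at most $D^{C_1}$. There the two changes act as additive disturbances of size $D^{C'}\eta$ in (6)–(8), where $C'$ denotes constants that may depend on $C_1$.

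It follows that $z=e^{i\omega t}+O(D^{C'}\eta)$. Each gate then solves

$$\dot p=-G\omega\sin\big(\omega(t-t_j^\pm)\big)\,p+O(D^{C'}\eta).$$

The propagator of this linear equation is $\bar p(t)/\bar p(s)\le e^{2G}$. Thus $p=\bar p+O(D^{C'}e^{-2D})$.

We may therefore replace the gates in (8) by $\bar p_j^\pm\ge0$. For large $D$, all disturbances in (7) and (8) are then at most $e^{-D}$. By (7), the derivative of $e_ae^{-ia\cdot\theta}$ contains only disturbance terms, and is $O(D^{C'}\eta)$. Hence

$$|e_a-e^{ia\cdot\theta}|\le De^{-D}.\tag{12}$$

From here on the constants do not depend on $C_1$. The equation for a node gives $|w|\le\sup|Q_w|+1$. By (12) and induction on the layers, all nodes are at most $D^C$.

Up to its disturbance, each component of $b,h,\theta$ moves at nonnegative rates towards other such components or towards some $s_j$. The largest modulus among these components therefore stays below $\max(2,\sup|s_j|)+1$.

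So all variables are at most $D^{C_0}$, with $C_0$ independent of $C_1$. Choosing $C_1=C_0+1$ shows that $t_*=k_0+D$.

**One day.** We use the following consequence of variation of constants. Suppose that $\dot v=\lambda(t)(v_*-v)$ up to a negligible term, on an interval of length at most one. Suppose also that $v_*$ is constant, $|v|,|v_*|\le D^C$ and $\lambda\ge0$. Then $v-v_*$ is negligible from the time at which $\int\lambda$ reaches $D$.

All equalities in the next four steps hold up to negligible errors.

1. On $[k,k+\frac58]$ all gates $\bar p_j^+$ are negligible, by (9). So $h=h(k)$ there.

2. Divide $[k,k+\frac18]$ into $n+3$ equal parts, each of length at least $D/\Lambda$. After the first part $\theta=h(k)$, and (12) gives $e_a=e^{ia\cdot h(k)}$. Each further part settles one layer of the network. Thus $s_j=\psi_j(h(k))$ on $[k+\frac18,k+\frac58]$.

3. On $[k+\frac18,k+\frac38]$ only the gate $\bar p_k^-$ matters. By (9), $b$ reaches $(\psi_k(h(k)),h_1(k),\dots,h_{n-1}(k))$. It keeps this value until $k+1$, since all $\bar p_j^-$ are negligible on $[k+\frac38,k+1]$.

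4. On $[k+\frac58,k+\frac78]$ the gate $\bar p_k^+$ brings $h$ to the same value, which it keeps until $k+1$.

This proves (11). ∎

**Theorem 1.** *Every analytic law of dimension $d$ has, for all $T$ and $\varepsilon$, a $(T,\varepsilon)$-accurate model with*

$$N\le CH^{d/3},\qquad B\le CH.$$

*The model has the following further properties.*

*(a) Its quadratic terms conserve a positive definite quadratic form, which is nonincreasing along all solutions. Every solution, from any initial point, exists and is bounded for all future time.*

*(b) Its coefficients, and its variables during the forecast, are at most $H^C$.*

*(c) If the delay vector is measured with error at most $\sigma\le\rho L^{-T}/2$, the error after $k\le T$ days is at most $\varepsilon+\sigma L^k$.*

*Proof.* Take $D=\lceil CH\rceil$, with $C$ so large that Lemma 2 applies, $D\ge T$, and $L^Te^{-D/2}\le\min(\varepsilon,\rho/2)$.

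Let $\delta_k=|h(k_0+k)-x^{(k_0+k)}|$. By (1), (4) and (11),

$$\delta_{k+1}\le L\delta_k+e^{-D/2}\qquad\text{whenever }\delta_k\le\rho .$$

Since $L\ge2$, induction gives $\delta_k\le L^k(\sigma+e^{-D/2})\le\rho$ for $k\le T$. This proves (c), and $\sigma=0$ gives the accuracy.

The bounds on $N$ and $B$ were obtained in Section 3.1. Part (a) follows from (10), and part (b) from the construction and Lemma 2. ∎

### 3.3 The least number of equations

We now describe a family of chaotic laws for which Theorem 1 is sharp. For $a\in\mathbb N_0^d$, let $T_a(x)=\prod_{l\le d}T_{a_l}(x_l)$ be the product of Chebyshev polynomials, and let $|a|=\sum_la_l$. For $U=(U_a)$ with $U_a\in[0,1]$, put

$$v_U(x)=c_0\sum_aU_a10^{-|a|}T_a(x),\qquad\Phi_U(x)=\cos\big(2\vartheta_d+v_U(x)\sin3\vartheta_d\big),\tag{13}$$

where $x_l=\cos\vartheta_l$. The constant $c_0\le2^{-d}$ is small and depends only on $d$. We use $\Phi_U$ on every day, with $K_j=[-1,1]^n$.

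The formula for $\Phi_U$ is even and periodic in $\vartheta_d$, so it is an entire function of $x_d$ and $v_U$. For complex $|\zeta|\le2$ we have $|T_k(\zeta)|\le5^k$, and hence $|v_U|\le1$ on the polydisc of radius $2$. Thus (13) is an analytic law of dimension $d$, for every $r\le1$ and every $M$ above an absolute constant $M_0$.

In the angles, the law becomes the following map of $\mathbb R^d$:

$$\Gamma_U(\vartheta)=\big(2\vartheta_d+g_U(\vartheta),\,\vartheta_1,\dots,\vartheta_{d-1}\big),\qquad g_U(\vartheta)=v_U(\cos\vartheta)\sin3\vartheta_d .$$

Let $\Psi_U=\Gamma_U^d$. When $g_U=0$, this is multiplication by $2$. We choose $c_0$ so that $|\partial g_U/\partial\vartheta_d|\le1$ and $\Psi_U-2\,\mathrm{id}$ is $\frac1{10}$-Lipschitz for every $U$. By the contraction principle $\Psi_U$ is then a bijection, and

$$1.9\,|\vartheta-\vartheta'|\le|\Psi_U\vartheta-\Psi_U\vartheta'|\le2.1\,|\vartheta-\vartheta'|.\tag{14}$$

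Let $\mathcal L$ be the set of points with $\cos\vartheta_l=-\frac12$ for all $l$. Every point of $\mathbb R^d$ is within $\pi$ of $\mathcal L$. Since $g_U$ vanishes on $\mathcal L$, all the maps $\Gamma_U$ agree on $\mathcal L$ and preserve it.

By a *forecaster* we mean any map from delay vectors on day $0$ to sequences of predictions.

**Lemma 3.** *Let $\kappa=1/(4d)$ and let $J$ be a large integer. Suppose $v_U-v_{U'}$ is a polynomial of degree less than $J$ in each variable, and that its maximum modulus $\delta$ on the cube satisfies*

$$2^{-3\kappa J}\le\delta\le2^{-\kappa J}.$$

*Then no forecaster is $(J,\frac1{10})$-accurate for both laws, and none is $(1,e^{-J})$-accurate for both.*

*Proof.* By Bernstein's inequality, $|v_U-v_{U'}|(\cos\vartheta)\ge\delta/2$ on a cube of radius $1/(2dJ)$. Staying away from the zeros of $\sin3\vartheta_d$, we find a cube $Q$ of radius $c/J$ on which

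$$c\delta/J\le|g_U-g_{U'}|\le\delta.\tag{15}$$

**One day.** As $\vartheta_d$ crosses $Q$, the angle $2\vartheta_d+g_U$ covers an interval of length at least $c/J$. At some point its sine has modulus at least $c/J$. There (15) gives $|\Phi_U-\Phi_{U'}|\ge c\delta/J^2>2e^{-J}$. This proves the second claim.

**$J$ days.** Choose $m=O(\log J)$, $m\ge 1$, so that $\pi\,1.9^{-m}$ is less than the radius of $Q$. Take a point of $\mathcal L$ within $\pi$ of the image of the centre of $Q$ under $\Psi_U^m$. By (14), its preimage $\vartheta$ under $\Psi_U^m$ lies in $Q$.

Put

$$\vartheta'=\Gamma_U\vartheta,\qquad\vartheta''=\Gamma_{U'}\vartheta,\qquad\lambda=\Psi_U^m\vartheta'.$$

Since $\Gamma_U$ commutes with $\Psi_U$, we have $\lambda\in\mathcal L$.

By (14) and (15), the points $\Psi_{U'}^m\vartheta'$ and $\Psi_{U'}^m\vartheta''$ are at least $c\delta/J$ apart. Since $\sup|\Psi_U-\Psi_{U'}|\le C\delta$, both lie within $C\,2.1^m\delta<\frac13$ of $\lambda$. So one of them is at a distance from $\lambda$ between $c\delta/J$ and $\frac13$.

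Follow that point and $\lambda$ under $\Psi_{U'}$. By (14), their distance enters $[\frac13,0.7]$ after at most

$$1+\frac{\log(CJ/\delta)}{\log1.9}\le\frac{0.81J}{d}+C\log J$$

iterations. At that time the cosine of one of its coordinates differs from $-\frac12$ by more than $\frac14$. The orbit of $\lambda$ is the same for both laws, and it stays in $\mathcal L$.

Hence, for one of the initial vectors $\cos\vartheta$ and $\cos\vartheta'$, the two laws produce values more than $\frac14$ apart. The last $n-d$ delay coordinates play no role and may be set to zero. The discrepancy occurs by day $0.81J+C\log J\le J$, which proves the first claim. ∎

**Theorem 2.** *(a) Let the $U_a$ be independent and uniform on $[0,1]$. With probability one there is an $H_0$ such that, whenever $H\ge H_0$, every $(T,\varepsilon)$-accurate model for $\Phi_U$ with $N$ variables and $B\ge1$ digits satisfies*

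$$N^3B\ge cH^{d+1}.$$

*(b) Let $H$ be large. Consider any family of forecasters indexed by $p$ real parameters. Suppose the parameters can be chosen continuously in $U$, for the product topology, so that the forecaster is $(T,\varepsilon)$-accurate for every $\Phi_U$. Then $p\ge cH^d$. In particular, continuously fitted models (3) need $N\ge cH^{d/3}$.*

*Proof.* Put $J=\lfloor H/2\rfloor$. Either $T\ge J$ or $\varepsilon\le e^{-J}$. So a $(T,\varepsilon)$-accurate forecaster performs one of the two tasks of Lemma 3.

Let $D'=\lfloor\kappa J/(10d)\rfloor$ and $\mathcal I=\{0,\dots,D'-1\}^d$. Then $|\mathcal I|\ge cJ^d$, and $10^{-|a|}\ge2^{-\kappa J/3}$ on $\mathcal I$. Suppose that $U$ and $U'$ agree outside $\mathcal I$, and that

$$2^{-2\kappa J}\le\max_{a\in\mathcal I}|U_a-U'_a|\le2^{-\kappa J}.\tag{16}$$

Then $\delta\le c_0(10/9)^d\,2^{-\kappa J}\le2^{-\kappa J}$. By orthogonality, each Chebyshev coefficient of $v_U-v_{U'}$ is at most $2^d\delta$. Hence $\delta\ge c\,2^{-7\kappa J/3}\ge2^{-3\kappa J}$ for large $J$, and Lemma 3 applies to $U$ and $U'$.

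(a) Fix a model and one of the two tasks. The set of $U$ for which the model performs the task is closed, and so measurable.

Condition on all $U_a$ outside $\mathcal I$, and on the first $\lceil\kappa J\rceil$ binary digits of the others. What remains is uniform on a cube of dimension $|\mathcal I|$ and side $2^{-\lceil\kappa J\rceil}$. By (16) and Lemma 3, the successful points of this cube have diameter at most $2^{-2\kappa J}$. The probability of success is therefore at most

$$\big(2^{1-\kappa J}\big)^{|\mathcal I|}\le2^{-cJ^{d+1}}.$$

A model has at most $(P+4)N^3$ parameters, each taking at most $2^{4B}$ values. So at most $2^{CX}$ models satisfy $N^3B\le X$. Take $X=c'J^{d+1}$ with $c'$ small. The probability that any of these models performs either task is then summable in $J$, and the Borel–Cantelli lemma gives (a).

(b) Fix $U_a=\frac12$ outside $\mathcal I$. Let the other coordinates range over the boundary of the cube of radius $2^{-2\kappa J}$ centred at $(\frac12,\dots,\frac12)$. Antipodal points of this sphere satisfy (16).

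If $p<|\mathcal I|$, the Borsuk–Ulam theorem gives two antipodal points with the same parameters. This contradicts Lemma 3. The last claim follows from $p\le(P+4)N^3$. ∎

If the rounding is omitted, the coefficients built in Section 3.1 for the laws (13) depend continuously on $U$, and the proof of Theorem 1 is unchanged. Both lower bounds are therefore attained.

**Corollary.** *Let $M\ge M_0$. Allow $B=\lceil CH\rceil$ digits, with $C$ as in Theorem 1. The least number of equations that suffices for every analytic law of dimension $d$ is*

$$N\asymp\big(T+\log(1/\varepsilon)\big)^{d/3}.$$

*The same order is optimal for continuously fitted real models of the laws (13). It is attained by models with no exploding solution.*

Theorem 2(b) also separates this construction from dictionary methods started from the delay vector. A continuously fitted linear readout of $N$ fixed features has $O(N)$ parameters, so it needs $N\ge cH^d$. A quadratic system in which only boundedly many equations are fitted has $O(N^2)$ parameters, so it needs $N\ge cH^{d/2}$.

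## 4 Concluding remarks

Quadratic ODEs can forecast any analytic seasonal law to any horizon without exploding, and the number of equations this takes is now known up to a constant factor. For a three dimensional law at fixed tolerance, it is proportional to the horizon. By Theorem 2(a), a model with a fixed number of equations and $B$ digits, as in [1], reaches only $O(B^{1/(d+1)})$ days for almost every law in the family (13).

These results concern the models. They do not show that real temperature follows a deterministic law, and they do not confirm the empirical skill reported in [1]. The model is built from the law rather than estimated from data. It is accurate at the daily sampling times, so it is not an exact quadratization. The constants are large, and the weights in the energy differ by exponential factors.

It remains open whether the bound $N^3B\ge cH^{d+1}$ is attained when $B$ is much larger or much smaller than $H$. It is also open whether the exponent $d/3$ can be reached without an internal clock.
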